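\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=3cm]{geometry}

\newcommand{\one}{{\bf 1}}
\newcommand{\two}{{\bf 2}}
\newcommand{\id}{{\sf id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\sg}{{\rm sg}}
\newcommand{\inl}{{\rm inl}}
\newcommand{\inr}{{\rm inr}}
\newcommand{\Core}{{\sf Core}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof.} }{ $\Box$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\title{Optimal Axioms for\\ Palmgren's and Lawvere's Theories of Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
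\maketitle

\begin{abstract}
Palmgren's constructive version CETCS of Lawvere's Elementary Theory of the
Category of Sets (ETCS) has fifteen axioms, and he left open whether they are
optimal. We show that nine of them suffice, that no eight do, and that there are
exactly two ways to choose the nine. We also determine all subsets of the axioms
which give ETCS when classical logic and choice are added.
\end{abstract}

\section{Introduction}

Lawvere's theory ETCS describes sets through universal properties of the mappings
between them (Lawvere 2005). Palmgren (2012) gave a constructive and predicative
counterpart, CETCS, intended for the mathematics of Bishop (1967). It has fifteen
axioms over intuitionistic first-order logic. His main result, Theorem 6.10,
identifies its models: they are the locally cartesian closed pretoposes with a
natural numbers object and enough projectives, whose terminal object is a
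non-initial, indecomposable, projective generator. He also observed that excluded
middle and choice turn CETCS into ETCS, and he left open whether his axioms are
optimal.

We answer this question. The characterization remains true with only nine of the
axioms. All three colimit axioms can be dropped, together with the axiom that the
terminal object generates, the axiom that the initial object is empty, and either
one of the axioms for products and equalizers. The two resulting systems are
irredundant, and they are the only sufficient sets of nine or fewer axioms. In the
presence of excluded middle and choice we classify all sufficient sets. For
instance, ETCS is axiomatized by a terminal object, an initial object, Palmgren's
dependent products, natural numbers, non-triviality and choice.

We also examine three weakenings suggested by topos theory. The natural numbers
object can be replaced by an arbitrary Dedekind-infinite object, although there
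are no power sets. In contrast, exactness cannot be replaced by balancedness, and
dependent products cannot be replaced by exponentials together with first-order
logic.

The closest later work is that of Emmenegger and Palmgren (2020), who describe
models of CETCS as exact completions, and of Shulman (2019), who compares
structural and material set theories. Both work with the full pretopos structure.
Some redundancies were known. Coequalizers can be obtained from quotients and
natural numbers (Moerdijk and Palmgren 2000, Remark 2.8), and under classical
logic the constructive refinements of well-pointedness are automatic (Shulman
2019, Section 4). The main work in our derivations lies before the point where
finite limits are available, since a mapping need not then be determined by its
action on elements. Several of our Kripke models are variants of the stack
semantics of Shulman (2010). That a topos with a Dedekind-infinite object has
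natural numbers is due to Freyd (1972). The nearest predicative result we know is
the construction of natural numbers from integers by Sattler and W\"arn (2024),
which improves a theorem of Rose.

Section 2 recalls the axioms and states the results. The redundant axioms are
derived in Section 3, and the classical case is treated in Section 4. Section 5
contains the independence proofs. Section 6 deals with Dedekind-infinite objects
and with exponentials.

\section{Axioms of CETCS and Main Results}

We work in the first-order language of a category, with intuitionistic logic
unless otherwise stated. The axiom (C1), that there is a terminal object $\one$,
is always assumed, since it is needed to state most of the others. We write
$x\in X$ for $x:\one\to X$, and $x!$ for a constant mapping $Z\to\one\to X$. The
words {\em value, injective, onto, bijective, inhabited} and {\em empty} refer to
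such elements. An object $Q$ is a {\em choice object} if every onto mapping
$A\to Q$ has a section. Thirteen of the remaining axioms are these.

\begin{description}\itemsep0pt
\item[\rm (C2), (C3)] Binary products exist; equalizers exist.
\item[\rm (D1), (D2), (D3)] An initial object exists; binary sums exist;
coequalizers exist.
\item[\rm (NNO)] There is a natural numbers object $\one\xto{0}N\xto{S}N$.
\item[\rm (G)] Every onto mono is invertible.
\item[\rm (PA)] Every object receives an onto mapping from a choice object.
\item[\rm (I)] Every initial object is empty.
\item[\rm (DP)] In any sum diagram, each element of the sum is a value of one of
the injections.
\item[\rm (NT)] In any sum of $\one$ and $\one$, the two injections differ.
\item[\rm (Fct)] Every mapping is an onto mapping followed by a mono.
\item[\rm (Eff)] For every equivalence relation on $X$ there is $e:X\to E$ such
that $x,y\in X$ are related if and only if $ex=ey$.
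\end{description}

For the last axiom consider $Y\xto{g}X\xto{f}I$ and $i\in I$. A {\em local section
over $i$} is a pair $(\xi,\upsilon)$, where $\xi:R\to X$ is a mono whose values
are exactly the $x$ with $fx=i$, and $\upsilon:R\to Y$ satisfies
$g\upsilon r=\xi r$ for all $r\in R$.

\begin{description}
\item[\rm ($\Pi$)] For all $Y\xto{g}X\xto{f}I$ there are $\varphi:F\to I$, a
pullback $F\xleftarrow{\pi_1}P\xto{\pi_2}X$ of $\varphi$ and $f$, and
$\ev:P\to Y$ with $g\,\ev=\pi_2$, such that every local section $(\xi,\upsilon)$
over any $i\in I$ is represented by exactly one $s\in F$.
\end{description}
Here we write $s\cdot x=\ev(s,x)$ when $\varphi s=fx$, and $s$ {\em represents}
$(\xi,\upsilon)$ if $\varphi s=i$ and $s\cdot\xi r=\upsilon r$ for all $r\in R$.
This is Palmgren's axiom with the membership relation written out. We denote such
a diagram by $\Pi(Y\to X\to I)$. When $I=\one$, the object $P$ is a product
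$F\times X$, and each $s\in F$ gives a section $\ev\pair{s!,\id}$ of $g$.

These are the fifteen axioms of CETCS. (The axiom (NNO) is missing from Palmgren's
summary list, but is part of the theory in his Theorem 6.10.) Let (AC) say that
every object is a choice object, and let PEM be the schema of excluded middle. By
(Palmgren 2012, Corollary 5.8), ETCS is equivalent to CETCS + PEM + (AC). Put
\[
\Core=\{\text{(C1), ($\Pi$), (NNO), (PA), (DP), (NT), (Fct), (Eff)}\}.
\]

\begin{thm}\label{main}
\begin{itemize}
\item[(a)] $\Core$ proves (G) and (I). Each of the theories $\Core$ + (C2),
$\Core$ + (C3) and $\Core$ + (D2) + (D3) is equivalent to CETCS.
\item[(b)] None of ($\Pi$), (NNO), (PA), (DP), (NT), (Fct), (Eff) follows from the
other fourteen axioms.
\item[(c)] Both $\Core$ + (D3) and $\Core$ + (D1) + (D2) are strictly weaker than
CETCS.
\end{itemize}
\end{thm}

\begin{cor}
The least number of Palmgren's axioms which suffice for CETCS is nine. It is
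attained exactly by $\Core$ + (C2) and $\Core$ + (C3). $\Box$
\end{cor}

Theorem \ref{main} decides whether any given set of the axioms is sufficient, with
one exception. We have not settled the ten-axiom theory $\Core$ + (D1) + (D3),
with or without the redundant (G) and (I). This case disappears if (D1) and (D2)
are taken as the single axiom that finite sums exist. For ETCS there is no
exception.

\begin{thm}\label{etcs}
Let $T$ be a set of axioms of CETCS containing (C1). Then $T$ + PEM + (AC) is
equivalent to ETCS if and only if $T$ contains ($\Pi$), (NNO), (NT) and at least
one of (C2), (C3), (D1), (D2), (D3), (Fct).
\end{thm}

\begin{thm}\label{weak}
In the list of all fifteen axioms:
\begin{itemize}
\item[(a)] replacing (NNO) by ``there are a mono $s:X\to X$ and an element of $X$
which is not a value of $s$'' gives an equivalent theory;
\item[(b)] replacing (Eff) by ``every mono is an equalizer and every epi is onto''
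gives a strictly weaker theory;
\item[(c)] replacing ($\Pi$) by ``the category is a cartesian closed Heyting
category'' gives a strictly weaker theory.
\end{itemize}
\end{thm}

Call $B$ {\em separated} if any two mappings $Z\to B$ which agree on elements are
equal. An injective mapping with separated domain is mono. Hence, if (G) holds and
all objects are separated, we have
\begin{description}
\item[\rm (Bij)] Every bijective mapping is invertible.
\end{description}
Under (C3) and (G) all objects are separated, because the relevant equalizer is an
onto mono.

We use the following results of (Palmgren 2012). They concern a category which is
{\em cartesian,} i.e.\ satisfies (C1)--(C3), and which satisfies (G).
\begin{description}\itemsep0pt
\item[\rm (F1)] A total single-valued relation is the graph of a mapping, and a
natural numbers object satisfies induction for subobjects (Propositions 4.4 and
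5.2).
\item[\rm (F2)] ($\Pi$) holds if and only if the category is locally cartesian
closed (Theorem 6.8).
\item[\rm (F3)] Given ($\Pi$), (D1), (D2), (DP), (Fct) and (I), every first-order
formula about elements of given objects, built from equations and given
relations, defines a subobject (Theorem 5.6).
\end{description}
The last result is stated there for categories with all finite colimits, but its
proof uses no coequalizers. Its clauses for $\land$, $\Rightarrow$ and $\forall$,
which enter the proof of (F2), use only finite limits, (G) and ($\Pi$).

\section{Derivation of Limits and Colimits}

Under (NNO), for $a,b\in A$ there is a unique $c_{a,b}:N\to A$ with $c_{a,b}0=a$
and $c_{a,b}S=b!$. Put $\sg=c_{0,S0}$. By uniqueness $h\,\sg=c_{h0,hS0}$ for every
$h:N\to A$. In particular $\sg$ is idempotent.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] ($\Pi$) implies (G). It also implies that a mapping $X\to X$ which
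fixes all elements is invertible.
\item[(b)] In $\Pi(B\to\one\xto{x_0}X)$, the mapping $\pi_1$ is mono and $\ev$ is
bijective.
\item[(c)] (NNO) and (NT) imply $0\neq S0$ and (I).
\end{itemize}
\end{lemma}
\begin{pf}
(a): Let $m:A\to X$ be an onto mono. Then $(m,\id)$ is a local section for
$A\xto{m}X\to\one$. The element representing it gives a section of $m$, so $m$ is
invertible. If $g:X\to X$ fixes all elements, then $(\id,\id)$ is a local section
for $X\xto{g}X\to\one$. Thus $g$ has a section which fixes all elements. This
section is invertible by (G), and hence so is $g$.

(b): The mapping $\pi_1$ is a pullback of the mono $x_0$. Elements of $P$
correspond to elements of $F$ over $x_0$, and for $b\in B$ exactly one of these
represents $(\id_\one,b)$.

(c): If $0=S0$, then $c_{a,b}$ shows that any two elements $a,b$ of any object are
equal. Then $\one\to\one\leftarrow\one$ is a sum diagram, contradicting (NT). On
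an initial object $0!=(S0)!$, so it has no element.
\end{pf}

\begin{lemma}\label{two}
Assume ($\Pi$) and (NNO). If $\sg=tr$ with $r:N\to T$ onto and $t:T\to N$
injective, then $r0,\,rS0:\one\to T$ form a sum diagram.
\end{lemma}
\begin{pf}
Since $trtr=tr$, the mapping $rt$ fixes all elements, so it is invertible. Also
$(rt)^3=(rt)^2$, whence $rt=\id$. For $a,b\in A$ the mapping $c_{a,b}t$ sends $r0$
to $a$ and $rS0$ to $b$. Any $k$ which does so satisfies
$k=kr\,\sg\,t=c_{a,b}t$.
\end{pf}

We write such a sum as $\two$, with injections $0,1$. For $h:\two\times A\to B$
and $k\in\two$ put $h_k=h\pair{k!,\id}$.

\subsection{Products from Equalizers}

\begin{lemma}\label{prod}
Assume ($\Pi$) and (Bij). Let $x_0\in X$, and suppose that for each $x\in X$ there
is a mono $U_x\to\one$ such that $U_x$ is inhabited if and only if $x=x_0$. Then
$B\times X$ exists for every $B$.
\end{lemma}
\begin{pf}
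Let $\varphi:Y\to X$ be given by $\Pi(B\to\one\xto{x_0}X)$. By Lemma
\ref{basic}(b) and (Bij), the fibre of $\varphi$ over $x_0$ is a mono $j:B\to Y$.
For $b\in B$ call $y\in Y$ {\em $b$-constant} if $\varphi y=x_0$ implies $y=jb$.
The local section $(U_x\to\one,\,b!)$ shows that there is exactly one $b$-constant
element over each $x\in X$.

We show that these elements are the values of a section. Let $\chi:Y_b\to Y$ be
given by $\Pi(\one\xto{b}B\xto{j}Y)$. If $\chi t=jb'$, then evaluating $t$ at $b'$
gives $b'=b$. Hence all values of $\chi$ are $b$-constant. Conversely, if $y$ is
$b$-constant, then $b!:U_{\varphi y}\to B$ and $U_{\varphi y}\to\one$ form a local
section over $y$. Every $t$ over $y$ represents it, so there is exactly one such
$t$. Thus $\varphi\chi$ is bijective, and $\sigma_b=\chi(\varphi\chi)^{-1}$ is a
section of $\varphi$ with $b$-constant values.

Now form $\Pi(Y\xto{\varphi}X\to\one)$, which contains a product $F\times X$.
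There is $k:F\to B$ with $jk=\ev\pair{\id,x_0!}$. For $s\in F$ we have $ks=b$ if
and only if all $s\cdot x$ are $b$-constant, that is, if and only if $s$
represents $(\id,\sigma_b)$. So $k$ is bijective and $F\cong B$.
\end{pf}

\begin{prop}\label{C3C2}
(C3), ($\Pi$), (NNO) and (NT) imply (C2).
\end{prop}
\begin{pf}
We have (G), so all objects are separated and (Bij) holds. Taking for $U_x$ the
equalizer of $x$ and $x_0$, Lemma \ref{prod} gives $B\times X$ for inhabited $X$.

For arbitrary $A$, let $\varphi:Y\to N$ be given by $\Pi(A\to\one\xto{0}N)$. Its
fibre over $0$ is $A$. The equalizer $R\to A$ of $0!$ and $(S0)!$ is empty, so
$R\to\one$ is mono and we have a local section over $S0$. Hence $Y$ is inhabited.
The equalizer of $\varphi\,\pr_2,\,0!:B\times Y\to N$ is a product of $B$ and $A$.
\end{pf}

\subsection{Equalizers from Products}

\begin{lemma}\label{eq}
Assume (C2), ($\Pi$), (Bij), and that there is a sum $\two$ each of whose elements
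is $0$ or $1$. Then (C3) holds.
\end{lemma}
\begin{pf}
In $\Pi(\two\times B\to\two\to\one)$, evaluation at $0$ and $1$ gives a bijection
$F\to B\times B$, hence an isomorphism. So for any $f,g:A\to B$ there is
$h:\two\times A\to B$ with $h_0=f$ and $h_1=g$. Let $\pair{m,n}:E\to A\times B$ be
given by
\[
\Pi\bigl(\two\times A\xto{\pair{\id,h}}\two\times A\times B\to A\times B\bigr).
\]
Its pullback is $\two\times E$, and the equation $\pair{\id,h}\ev=\pi_2$ gives
$fm=n=gm$. If $fa=ga=b$, then $\pair{\id,a!,b!}$ and $\pair{\id,a!}$, with domain
$\two$, form a local section over $(a,b)$. Every element over $(a,b)$ represents
it, since $\pair{\id,h}$ is mono. So $m$ is injective, and its values are the $a$
with $fa=ga$.

If $f$ and $g$ agree on elements, then $m$ is invertible and $f=g$. Hence all
objects are separated, and $m$ is always mono. Suppose that $z:Z\to A$ satisfies
$fz=gz$. The same construction for $z\,\pr_1,\,m\,\pr_2:Z\times E\to A$ gives
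$\pair{p,q}:E'\to Z\times E$ with $zp=mq$ and $p$ bijective. Thus $z=mqp^{-1}$.
\end{pf}

\begin{prop}\label{C2C3}
(C2), ($\Pi$), (NNO), (DP) and (Fct) imply (C3).
\end{prop}
\begin{pf}
By (Fct) and Lemma \ref{two} the sum $\two$ exists, and by (DP) its elements are
$0$ and $1$. By Lemma \ref{eq} it is enough to show that all objects are
separated.

First we claim that if $h:\two\times Z\to C$ and $h_0,h_1$ agree on elements, then
$h_0=h_1$. Factor $\pair{\pr_2,h}=me$ by (Fct). Both $e_0$ and $e_1$ are sections
of $\pr_1m$. They agree on elements, so $e_0$ is onto, and therefore invertible by
(G). Hence $e_0=e_1$, which proves the claim.

Now let $f,g:Z\to B$ agree on elements. Put $C=B\times B$, with diagonal
$\Delta:B\to C$. In $\Pi(C\times C\xto{\pr_1}C\to\one)$, the elements representing
the sections $\pair{\id,\id}$ and $\pair{\id,\Delta\pr_1}$ give a mapping
$\two\to F$. Evaluation yields $h:\two\times C\to C$ such that $h_0$ fixes all
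elements and $h_1(b,b')=(b,b)$ for $b,b'\in B$. By Lemma \ref{basic}(a) we may
replace $h$ by $h_0^{-1}h$, and so assume $h_0=\id$. The claim, applied to
$h(\id\times\Delta)$ and $h(\id\times\pair{f,g})$, gives
\[
h_1\Delta=\Delta,\qquad h_1\pair{f,g}=\pair{f,g}.
\]
Factor $h_1=m'e'$ by (Fct). Then $e'\Delta$ is mono, and it is onto because
$e'(b,b')=e'(b,b)$. So $m'=\Delta(e'\Delta)^{-1}$. Hence $\pair{f,g}$ factors
through $\Delta$, and $f=g$.
\end{pf}

\subsection{Limits from Colimits}

\begin{prop}\label{DD}
$\Core$, (D2) and (D3) imply (C2).
\end{prop}
\begin{pf}
The injections of a sum are injective, since an inhabited summand is a retract. By
(NT) they have no common value. We use these facts and (DP) without comment.

{\em Step 1. If $u:A\to C$ is mono and every value of $v:Z\to C$ is a value of
$u$, then $v$ factors through $u$.} Indeed, factor $[u,v]=me$ by (Fct). Then
$e\,\inl$ is an onto mono, and $v=u(e\,\inl)^{-1}e\,\inr$.

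Suppose that $B$ is inhabited and $B\times(X+\one)$ exists. Two mappings $X\to B$
which agree on elements are then equal: extend both to $X+\one$ by the same
element, and apply Step 1 to their graphs. If moreover there is a mono
$\iota:B\to X+\one$, then $B$ is separated: apply Step 1 to $\pair{\id,\iota}$ and
$\pair{f,\iota g}$.

{\em Step 2. For inhabited $B$ and any $X$ there is a bijection $B'\to B$ such
that $B'\times(X+\one)$ exists.} Let $B'$ be the object $F$ of
$\Pi(X+B\to X+\one\to\one)$. Each of its elements represents a section $\id+b$
with $b\in B$. Evaluation at the summand $\one$, followed by a retraction
$X+B\to B$, is therefore bijective.

{\em Step 3. For $f:A\to I$ and $g:B\to I$ with $A,B$ inhabited, there are
$u:W\to A$ and $v:W\to B$ such that $w\mapsto(uw,vw)$ is a one-to-one
correspondence with the pairs $(a,b)$ for which $fa=gb$.} Let $\varphi:W\to I$ be
given by $\Pi(A+B\to I+I\to I)$. Define $u$ and $v$ by composing
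$\ev\pair{\id,\inl\,\varphi}$ and $\ev\pair{\id,\inr\,\varphi}$ with retractions
onto $A$ and $B$. Then $fuw=\varphi w=gvw$. If $fa=gb=i$, then $(i+i,\,a+b)$ is a
local section over $i$ with domain $\one+\one$, and $w$ represents it exactly when
$(uw,vw)=(a,b)$.

{\em Step 4. Every inhabited $B$ is separated.} Let $p:Q\to B$ be onto, with $Q$ a
choice object. Apply Step 3 to $p,p$ to get $u,v:R\to Q$, and let $q:Q\to L$ be
their coequalizer. It is onto, since the mono in its factorization (Fct) has a
section.

Suppose that $\beta:B'\to B$ is bijective, and that mappings $R\to B'$ are
determined by their action on elements. Step 3 for $p,\beta$ and the choice
property of $Q$ give $p':Q\to B'$ such that $\beta p'$ and $p$ agree on elements.
Then $p'u=p'v$, so $p'=\ell q$ for some $\ell:L\to B'$. This $\ell$ is onto. It is
injective because $q$ is onto and $px=py$ implies $qx=qy$.

Apply this first to the bijection of Step 2 with $X=R$. We get a bijection
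$\lambda:L\to B$ such that $\lambda q$ and $p$ agree on elements. Next take a
bijection $k:L'\to L$ from Step 2 with $X=R+L$, and apply the argument to
$\beta=\lambda k$. We get a bijection $\ell:L\to L'$ such that $k\ell$ fixes all
elements. By Lemma \ref{basic}(a), $\ell$ is mono and hence invertible. Thus
$L\times(R+L+\one)$ exists, and $L$ is separated. It follows that $\lambda$ is
invertible.

{\em Step 5. Every $B$ is separated.} In $\Pi(B\xto{0!}N\to\one)$ the object $P$
is empty and maps to $B$. By (PA), some empty choice object $Z$ maps to $B$. Every
mapping into $Z$ has a section, which is an onto mono, so every such mapping is
invertible. In particular $Z+Z\to Z$ is, so the two injections agree and $Z$ has
only one endomorphism. Hence $Z\to\one$ is mono.

This gives a local section over $S0$ for $B\to\one\xto{0}N$. In the corresponding
$\Pi$-diagram, $F$ is therefore inhabited, and so separated. By Lemma
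\ref{basic}(b), $P$ is separated and $\ev:P\to B$ is invertible.

Now (Bij) holds, so Step 2 gives the products $C=(A+\one)\times(B+\one)$ and
$\two\times\two$. Apply Step 3 to the evident mapping $C\to\two\times\two$ and the
element $(0,0)$. We get a mono $W\to C$ whose values are the pairs
$(\inl\,a,\inl\,b)$. By Step 1, $W$ is a product of $A$ and $B$.
\end{pf}

\subsection{Colimits from Limits}

\begin{prop}\label{colim}
A cartesian category satisfying ($\Pi$), (NNO) and (NT) satisfies (D1) and (D2).
If it also satisfies (DP), (Fct) and (Eff), then it satisfies (D3).
\end{prop}
\begin{pf}
The equalizer $U$ of $0$ and $S0$ is empty. For any $A$ the projection
$U\times A\to U$ is bijective, so there is a mapping $U\to A$. It is unique since
$A$ is separated. Thus $U$ is initial.

Splitting $\sg$ by an equalizer gives the sum $\two$ by Lemma \ref{two}. Let
$Y_A\to\two$ and $Y_B\to\two$ be given by $\Pi(A\to\one\xto{0}\two)$ and
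$\Pi(B\to\one\xto{1}\two)$. By Lemma \ref{basic}(b), the local sections with
domain $U$, and (Bij), their fibres are $A,\one$ and $\one,B$ respectively. So
$Y_A\times_{\two}Y_B$ has fibres $A$ and $B$. It is their sum, because sums are
stable under pullback by (F2).

For (D3) we use the standard construction by paths. Given $f,g:A\to B$, let $T$ be
the reflexive symmetric closure of the relation $\exists a\,(x=fa\land y=ga)$. A
{\em path} is a $p:N\to B$ with $T(pn,pSn)$ for all $n\in N$. Put $x\approx y$ if
$p0=x$ and $pn=y$ for some path $p$ and some $n$. Since $B^N$ exists, this is a
relation by (F3).

It is reflexive. Prefixing a step to a path shows that $T(x,y)$ implies
$\forall z\,(x\approx z\Leftrightarrow y\approx z)$. By induction $x\approx y$
implies the same, so $\approx$ is an equivalence relation containing $T$. By (Eff)
and (Fct) it is the kernel of an onto mapping $q$. Any $h$ with $hf=hg$ is
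constant along paths, and so factors uniquely through $q$ by (F1).
\end{pf}

Lemma \ref{basic} and Propositions \ref{C3C2}, \ref{C2C3}, \ref{DD} and
\ref{colim} prove Theorem \ref{main}(a).

\section{Classical Logic and Choice}

The following is the sufficiency part of Theorem \ref{etcs}.

\begin{prop}
Assume PEM, (AC), ($\Pi$), (NNO), (NT) and one of (C2), (C3), (D1), (D2), (D3),
(Fct). Then all axioms of CETCS hold.
\end{prop}
\begin{pf}
A section of a bijection is an onto mono, so (Bij) holds. In particular every
mapping into an empty object is invertible. The object $F$ of
$\Pi(\one\xto{0}N\to\one)$ is empty, so empty objects exist.

Let $Z$ be empty. In $\Pi(Z\xto{0!}N\to\one)$ we have $P=F\times N\cong Z$ and
$\pi_2=0!$. Any $k:P\to N$ equals $\pi_2\pair{\pi_1,k}=0!$. Thus $Z$ has exactly
one mapping to $N$.

Each of the six axioms forces every automorphism $\theta$ of $Z$ to be the
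identity.
\begin{itemize}\itemsep0pt
\item Under (C2) the projections $Z\times Z\to Z$ are both inverse to the
diagonal, so they are equal. Under (D2) the injections $Z\to Z+Z$ are both inverse
to the codiagonal.
\item Under (C3) the equalizer of $\theta$ and $\id$ is invertible. Under (D3)
their coequalizer has only one mapping to $N$. So it is empty, and the quotient
mapping is invertible.
\item Under (D1) the object $Z$ is isomorphic to the initial object. Under (Fct)
it is isomorphic to its image in $\one$.
\end{itemize}
Hence $Z\to\one$ is mono. Consequently $\Pi(Z\to\one\xto{0}N)$ has an element $s$
over $S0$. If $Z'$ is empty, then $s!:Z'\to F$ satisfies
$\varphi\,s!=(S0)!=0!$, and so induces $Z'\to P\to Z$. Thus all empty objects are
isomorphic, and $Z$ maps to every object. Lemma \ref{prod}, with $U_x$ equal to
$\one$ or $Z$, gives all products with an inhabited factor. As $Z\times Z=Z$, we
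have (C2).

For any $m:A\to X$, the mapping $F\to X$ given by $\Pi(Z\to A\xto{m}X)$ is
injective, and its values are exactly the non-values of $m$. Call it the
complement of $m$. Remove $0$ and then $S0$ from $N$ in this way, and take the
complement of the result. We obtain an injective $t:T\to N$ whose values are
$0=ta$ and $S0=tb$. Then $c_{a,b}$ is onto and $tc_{a,b}=\sg$. Lemmas \ref{two}
and \ref{eq} give (C3), and Proposition \ref{colim} gives finite sums.

The rest is standard. If an element of a sum were a value of neither injection,
pulling back along it would make $\one$ a sum of two initial objects. This proves
(DP). A mapping factors through its double complement, since the pullback of the
latter along it is bijective. This proves (Fct). A subobject of $X$ and its
complement have sum $X$ by (Bij), so subobjects have characteristic mappings. An
equivalence relation on $X$ is then the kernel of the associated $X\to\two^X$,
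which proves (Eff). Finally (AC) implies (PA), and Theorem \ref{main}(a) applies.
\end{pf}

\section{Independence Results}

The models are constructed in ZFC. To keep the categories small, we take sets and
presheaves of rank below $\omega+\omega$.

\subsection{Classical Models}

\begin{prop}\label{easy}
None of ($\Pi$), (NNO), (NT) follows from the other fourteen axioms with PEM and
(AC). The axiom (PA) does not follow from the other fourteen with PEM.
\end{prop}
\begin{pf}
For the first three take, respectively, the countable sets, the finite sets, and
the sets with at most one element. For (PA) take the sets of Fraenkel's second
permutation model (Jech 1973, Chapter 4). Countable choice fails there, whereas
(PA) implies dependent choice (Aczel 1978; Palmgren 2012, Theorem 5.4).
\end{pf}

Let $\cal S$ be the category of sets or that of non-empty sets. Form ${\cal S}^+$
by adding an object $Z$ whose endomorphisms form a group of order two. There is
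exactly one mapping from $Z$ to each set, and none from any set to $Z$.

\begin{prop}\label{plus}
In both cases ${\cal S}^+$ satisfies (C1), ($\Pi$), (NNO), (G), (PA), (I), (DP),
(NT) and (Eff), but not (C3). In the first case it satisfies (Fct) and (D3). In
the second it satisfies (AC).
\end{prop}
\begin{pf}
The two automorphisms of $Z$ have no equalizer. Limits and the natural numbers
object of $\cal S$ keep their universal properties. Mappings into a two-element
set show that (DP) and (NT) hold, and ordinary quotients give (Eff).

Non-empty sets and $Z$ are choice objects, which gives (AC) in the second case. In
the first case $Z\to\emptyset$ is onto, which gives (PA) and the factorizations
$Z\to\emptyset\to X$. It is also the coequalizer of the two automorphisms. The
remaining instances of (Fct) and (D3) are trivial or lie in $\cal S$.

It remains to check ($\Pi$) for $Y\xto{g}X\xto{f}I$; then (G) and (I) follow from
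Lemma \ref{basic}. If $X=Z$, then $Y=Z$, and we take $\varphi=\id_I$,
$\pi_2=\id_Z$ and $\ev=g^{-1}$. Let $X$ be a set. As $Z\to X$ is not mono, local
sections have their domains in $\cal S$. If there is no local section over any
$i$, take $F=P=Z$, $\pi_1=\id$, and any $\ev:Z\to Y$. Otherwise $Y$ is a set. Let
$F$ consist of the pairs $(i,\sigma)$ where $f^{-1}(i)$ is an object of $\cal S$
and $\sigma$ is a section of $g$ over it. The usual pullback lies in $\cal S$, and
we use the usual evaluation.
\end{pf}

Propositions \ref{easy} and \ref{plus} complete the proof of Theorem \ref{etcs}.
The latter also proves the first half of Theorem \ref{main}(c).

\subsection{A Kripke Model with Sums}

A Kripke model of the theory of categories is a diagram of categories and
functors, indexed by a category of {\em stages.} Intuitionistic logic is sound for
the usual forcing relation. The next result completes Theorem \ref{main}(c).

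\begin{prop}
$\Core$ + (D1) + (D2) does not prove that all objects are separated.
\end{prop}
\begin{pf}
We define a category $\cal W$. An object $A$ is a function $\rho:A_0\to A_1$ with
a bounded assignment of positive integer weights to its {\em edges,} that is, to
the ordered pairs of distinct points in one fibre. A mapping $f:A\to B$ has three
components. The first two are functions $f_0,f_1$ commuting with $\rho$, such that
each edge is collapsed or sent to an edge of no greater weight. An edge is
{\em preserved} if its image is an edge of the same weight. The third component is
a label in $\mathbb Z/2$ on each preserved edge. An edge is preserved by a
composite exactly when it is preserved at both steps, and then the labels are
added.

The model has two stages, ${\cal W}\to{\bf Set}$, with $A\mapsto A_1$. The
terminal object of $\cal W$ is $1\to1$, so the elements of $A$ are the points of
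$A_0$. Labelling the identity functions in different ways gives distinct mappings
which agree on elements at both stages. So separation is not forced.

A mapping $f$ is forced to be onto exactly when $f_0$ and $f_1$ are surjective. It
is forced to be mono exactly when $f_1$ is injective and all edges are preserved.
Indeed, if an edge is not preserved, then $f$ does not distinguish the identity
from the automorphism with label $1$ on that edge only. The converse follows by
cancelling labels.

Disjoint unions give (D1), (D2), (DP) and (NT). The identity function of
$\mathbb N$ gives (NNO). Componentwise images, with inherited weights, give (Fct).
Componentwise quotients, with all weights $1$, give (Eff). An object with $\rho$
injective has no edges and is a choice object, so the objects $A_0\to A_0+A_1$
give (PA).

For $Y\xto{g}X\xto{f}I$, let $F_1$ be the usual dependent product of
$Y_1\to X_1\to I_1$. Let $F_0$ consist of the triples $(i,\sigma_0,\sigma_1)$
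where $i\in I_0$, $(\rho i,\sigma_1)\in F_1$, and $\sigma_0$ is a
weight-preserving section of $g_0$ over $f_0^{-1}(i)$ with
$\rho\sigma_0=\sigma_1\rho$. Give every edge of $F$ a fixed weight $\lambda$
exceeding all weights of $Y$, $X$ and $I$. Let $P$ be the componentwise pullback.
An edge $((s,x),(s',x'))$ gets weight $\lambda$ if $s\ne s'$, and the weight of
$(x,x')$ otherwise. The projections have zero labels.

No edge of $P$ is preserved in $I$, so the square commutes. Consider a cone
$a:V\to F$, $b:V\to X$ and an edge of $V$. If $a$ collapses it, then the pairing
treats its weight as $b$ does. Otherwise its weight is at least $\lambda$, so $b$
does not preserve it, and the pairing treats its weight as $a$ does. Hence the
pairing has exactly one labelling compatible with $a$ and $b$, and the square is a
pullback at both stages.

Evaluation preserves exactly the edges with $s=s'$. We choose its labels to cancel
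those of $g$, so that $g\,\ev=\pi_2$. Finally, a local section $(\xi,\upsilon)$
over $i\in I_0$ gives functions $\sigma_k=\upsilon_k\xi_k^{-1}$. Here $\sigma_0$
does not increase weights and is a section of $g_0$, so it preserves weights. Thus
$(i,\sigma_0,\sigma_1)$ is the unique representing element. At the second stage
the diagram is the usual one.
\end{pf}

\subsection{Kripke Models from Slices}

Let $\D$ be a small locally cartesian closed category with finite colimits,
disjoint sums and a natural numbers object. Let $\B$ be a full subcategory of
non-initial objects, containing $\one$. Call $A\to C$ {\em $\B$-onto} if every
$b\to C$ with $b$ in $\B$ lifts to $A$. Assume that every $\B$-onto mono is
invertible.

The model $M(\D,\B)$ has the objects of $\B$ as stages. The category at $b$ is
$\D/b$, and the transition along $c\to b$ is pullback. As usual, we replace this
pseudofunctor by an equivalent strict one.

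\begin{lemma}\label{kripke}
$M(\D,\B)$ forces (C1)--(C3), (D1)--(D3), ($\Pi$), (NNO), (G), (I) and (NT).
Moreover it forces
\begin{itemize}\itemsep0pt
\item[(a)] (DP) if and only if every mapping from a stage to a sum factors through
an injection;
\item[(b)] (Fct) if and only if every mapping is a $\B$-onto mapping followed by a
mono;
\item[(c)] (Eff) if and only if every equivalence relation in $\D$ is a kernel
pair;
\item[(d)] (AC) if every $\B$-onto mapping has a section;
\item[(e)] (PA) if $\B$ is closed under pullbacks, and every object receives a
$\B$-onto mapping from a coproduct of stages.
\end{itemize}
\end{lemma}
\begin{pf}
The elements of $A\to b$ at a later stage $\beta:c\to b$ are the mappings $c\to A$
over $\beta$. So a mapping is forced to be onto exactly when it is $\B$-onto. It
is forced to be mono exactly when it is mono. This gives (G).

Pullback functors preserve finite limits, colimits, natural numbers objects and
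dependent products. Hence their universal properties are forced, and ($\Pi$)
follows by (F2). Since the initial object is strict, sums are disjoint and no
stage is initial, (I) and (NT) are forced.

Statements (a), (b) and (d) are read off from the forcing clauses. For (c), note
that subobjects are determined by the mappings from stages into them. Also, an
equivalence relation on $x:X\to b$ which is the kernel of $e:X\to E$ in $\D$ is
the kernel of $\pair{e,x}$ in $\D/b$. For (e), a coproduct of stages over $b$
remains a coproduct of stages after pullback to any stage, and every $\B$-onto
mapping to such a coproduct has a section.
\end{pf}

\begin{prop}\label{dpfct}
Neither (DP) nor (Fct) follows from the other fourteen axioms with (AC).
\end{prop}
\begin{pf}
For (DP), take $\D={\bf Set}$ and $\B=\{1,2\}$. The $\B$-onto mappings are the
surjections, and the identity $2\to1+1$ factors through neither injection.

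For (Fct), let $\D$ be the category of $\mathbb Z/2$-sets and let $\B$ consist of
the two transitive ones. The $\B$-onto mappings are the split epis. The mapping
$\mathbb Z/2\to1$ is not a split epi followed by a mono.

In each case the remaining conditions among (a)--(d) hold.
\end{pf}

For (Eff) we use presheaves on the category of finite sets, with Yoneda embedding
$y$. The presheaf $J=y(2)$ has two points $0,1:\one\to J$. Call $X$
{\em loop-free} if every $h:J\times Z\to X$ with $h_0=h_1$ equals $h_0\,\pr_2$. It
is enough to test this for representable $Z$. This is an instance of
nullification; compare Rijke, Shulman and Spitters (2020).

\begin{prop}\label{loop}
Let $\D$ be the category of loop-free presheaves and $\B$ that of representables.
Then $M(\D,\B)$ forces all axioms except (Eff), and does not force (Eff). It also
forces that every mono is an equalizer and every epi is onto.
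\end{prop}
\begin{pf}
A mapping into $y(n)$ is determined by its component at $1$, and $J(1)=\{0,1\}$.
So representables are loop-free. The class $\D$ is closed under products and
subpresheaves. It is therefore reflective, and has finite limits and colimits.

Since $J\times y(n)$ is representable, a union of loop-free subpresheaves is
loop-free. Hence $\D$ is closed under coproducts, and contains the constant
presheaf $\mathbb N$. For $A\subseteq X$ in $\D$ it contains the pushout $X+_AX$.
So every mono is an equalizer, in $\D$ and in its slices.

Let $F\to I$ be the presheaf dependent product of $Y\to X\to I$, where these three
lie in $\D$. Suppose that $h:J\times Z\to F$ satisfies $h_0=h_1$. Its composite to
$I$ factors through $Z$. So $h$ transposes to a mapping
$J\times(Z\times_IX)\to Y$ with equal ends. This factors through $Z\times_IX$, and
hence $h$ factors through $Z$. Thus $\D$ is locally cartesian closed.

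The $\B$-onto mappings are the componentwise surjections. So Lemma \ref{kripke}
applies, and its conditions (a), (b) and (e) hold. If an epi is factored by (Fct),
the mono part is an epic equalizer and hence invertible. So epis are onto.

Finally let $R\subseteq J\times J$ identify the two constant functions in each
$J(n)=2^n$, and nothing else. If $e:J\to E$ in $\D$ coequalizes $R$, then $e0=e1$,
so $e$ is constant. As $R\neq J\times J$, it is not a kernel pair.
\end{pf}

Propositions \ref{easy}, \ref{dpfct} and \ref{loop} prove Theorem \ref{main}(b).
The last also proves Theorem \ref{weak}(b), since the replacement axiom is a
theorem of CETCS.

\begin{remark}{\em
The proof of Theorem 6.10 in the arXiv version of (Palmgren 2012) asserts that a
balanced, locally cartesian closed category with finite colimits is a pretopos.
The loop-free presheaves are a counterexample. The theorem itself is unaffected,
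since exactness follows directly from (Fct) and (Eff), and disjointness of sums
from (NT).}
\end{remark}

\section{Weaker Forms of the Axioms}

\subsection{Dedekind-infinite Objects}

In this subsection we assume the axioms other than (NNO), and use (F3) to form
subsets. Let $\rho$ be a relation on $(I,A,A)$, and let $i\in I$. A subset $V$ of
$A$ is {\em $\rho_i$-invariant} if $\rho(i,a,a')$ implies
$a\in V\Leftrightarrow a'\in V$.

\begin{lemma}\label{closure}
There is a relation $a\approx_ia'$ on $(I,A,A)$ such that each $\approx_i$ is an
equivalence relation, and the class of $a$ is the least $\rho_i$-invariant subset
containing $a$.
\end{lemma}
\begin{pf}
Let $q$ be the coequalizer of the two mappings from $\rho$ to $I\times A$. Put
$a\approx_ia'$ if $q(i,a)=q(i,a')$. The classes are invariant. Given a
$\rho_i$-invariant $V$, relate two elements of $I\times A$ when the one lies in
$\{i\}\times V$ if and only if the other does. By (Eff) this relation is the
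kernel of a mapping, which factors through $q$. So $V$ is a union of classes.
\end{pf}

This only allows inductions whose step is reversible. Like Sattler and W\"arn
(2024), we make an induction reversible by passing to initial segments. Here no
integers are given, and we obtain the segments by cutting the graph of the
successor.

\begin{thm}
If $s:X\to X$ is mono and $o\in X$ is not a value of $s$, then (NNO) holds.
\end{thm}
\begin{pf}
By Lemma \ref{closure} there is a least subset $N$ with $o\in N$ and
$x\in N\Leftrightarrow sx\in N$ for all $x$. For $n\in X$, call $V$
{\em $n$-closed} if $o\in V$ and $x\in V\Leftrightarrow sx\in V$ for all $x\ne n$.
There is a least $n$-closed subset $L_n$, and $x\in L_n$ is a relation in $n$ and
$x$. Call $n$ {\em good} if $n\in L_n$, $sn\notin L_n$, and equality on $L_n$ is
decidable. Since $L_o=\{o\}$, the element $o$ is good.

Suppose that $n$ is good. Then $L_n\cup\{sn\}$ is $sn$-closed. For the forward
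implication, decide whether $x=n$. For the backward one, note that $sx\in L_n$
implies $x\neq n$, and that $sx=sn$ implies $x=n$. Also $L_n\cap L_{sn}$ is
$n$-closed, since all elements of $L_n$ differ from $sn$. So
$L_n\subseteq L_{sn}$. As $n\neq sn$, we obtain
\begin{equation}\label{seg}
L_{sn}=L_n\cup\{sn\}.
\end{equation}
The union is disjoint, so its equality is decidable. From $sn\neq n$ we get
$ssn\neq sn$ and $ssn\notin L_n$. Thus $sn$ is good.

Suppose conversely that $sn$ is good. Then $n\ne sn$, so $n\in L_{sn}$. Since
$ssn\notin L_{sn}$, the subset $\{x\in L_{sn}:x\neq sn\}$ is $n$-closed, and so
contains $L_n$. Hence $sn\notin L_n$, and equality on $L_n$ is decidable. The
subset
\[
\{x: x\in L_n\ \lor\ (x=sn\land n\in L_n)\}
\]
is $sn$-closed, by the same case distinctions as before. It therefore contains
$sn$, which gives $n\in L_n$. Thus $n$ is good.

It follows that every $n\in N$ is good and satisfies (\ref{seg}). Let
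$V\subseteq N$ contain $o$ and be closed under $s$. By (\ref{seg}), for $n\in N$
we have $L_n\subseteq V\Leftrightarrow L_{sn}\subseteq V$. By minimality of $N$,
all these $L_n$ lie in $V$, so $V=N$. This is ordinary induction.

Now let $a\in A$ and $h:A\to A$. On $X\times A$, let $\rho_n$ relate $(x,b)$ to
$(sx,hb)$ whenever $sx\in L_n$. We show by induction on $n\in N$ that for
$x\in L_n$ and $b\in A$ there is a unique $r_n(x,b)\in A$ with
\[
(x,b)\approx_n(n,r_n(x,b)).
\]
For $n=o$ the relation $\approx_n$ is equality. The relation $\rho_{sn}$ consists
of $\rho_n$ and the pairs $((n,b),(sn,hb))$. Put $r(x,b)=hr_n(x,b)$ for
$x\in L_n$, and $r(sn,b)=b$. Then $(x,b)\approx_{sn}(sn,r(x,b))$. Each fibre of
$r$ is $\rho_{sn}$-invariant, which gives uniqueness and $r_{sn}=r$.

By (F1) there is $f:N\to A$ with $fn=r_n(o,a)$. It satisfies $fo=a$ and $fs=hf$,
and it is unique by induction.
\end{pf}

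Conversely, in CETCS the mappings $0$ and $S$ form a sum diagram, so $N$ is
Dedekind-infinite. This proves Theorem \ref{weak}(a).

\subsection{Exponentials}

A model of CETCS is a cartesian closed Heyting category, so the next result gives
Theorem \ref{weak}(c). The idea of using a reflection between sites which
preserves products, but not the relevant pullbacks, comes from Garner and
Streicher (2021).

\begin{thm}
($\Pi$) does not follow from the other fourteen axioms together with the existence
of exponentials and of universal images $\forall_f$ of subobjects.
\end{thm}
\begin{pf}
Let $\B$ be the category of finite sets with a ternary relation $W$ containing all
triples $(x,x,z)$, and of functions preserving $W$. It has finite limits. Let $\D$
be its category of presheaves, and identify $\B$ with the representables. By Lemma
\ref{kripke}, $M(\D,\B)$ forces CETCS.

Call an object of $\B$ {\em discrete} if it has no further triples. For any $b$,
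let $\eta_b$ be the quotient mapping to a discrete object which identifies $x$ and
$x'$ whenever $W(x,x',z)$ holds for some $z$. It has a section, and every mapping
from $b$ to a discrete object factors through it. Call $u:b\to b$ {\em vertical}
if $\eta_bu=\eta_b$. If $u$ is vertical, then so is $u\times\id_c$, because
$W(w,w,w)$ holds for all $w$ in $c$.

Let $\D_0\subseteq\D$ be the full subcategory of presheaves on which vertical
mappings act trivially. It is closed under limits, colimits and subpresheaves. It
contains the discrete representables. Each of its objects is covered by a
coproduct of these, because $\eta_b$ followed by a section is vertical.

It is also closed under exponentials. Let $Y$ be in $\D_0$, let
$t:b\times X\to Y$, and let $u:b\to b$ be vertical. For $x\in X(c)$, the
triviality of the action of $u\times\id_c$ on $Y(b\times c)$ gives
$t(u\,\pr_1,x\,\pr_2)=t(\pr_1,x\,\pr_2)$. Restricting along $\pair{\beta,\id}$
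gives $t(u\beta,x)=t(\beta,x)$ for every $\beta:c\to b$. So $u$ fixes
$t\in Y^X(b)$.

Add to $M(\D,\B)$ a new earliest stage carrying $\D_0$, with the inclusion as
transition to the stage $\one$. By fullness, the universal properties of diagrams
in $\D_0$ which are forced at $\one$ are also forced at the new stage. The same
holds for being onto, mono, or a choice object. The closure properties above
provide witnesses in $\D_0$ for the fourteen axioms, for exponentials and for
universal images. So all these are forced.

If ($\Pi$) were forced too, then by (F2) the dependent product $F$ of
$2\to\one\xto{0}2$, computed in $\D$, would lie in $\D_0$. Here $2$ is the
discrete representable. Let $b=\{0,1,2\}$ have the single additional triple
$(0,1,2)$. Then $\eta_b:b\to2$ has the fibre $\{0,1\}$ over $0$, and this fibre is
discrete. So the elements of $F(b)$ over $\eta_b$ are all four functions
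$\{0,1\}\to2$. The vertical mapping which sends $1$ to $0$ and fixes $0$ and $2$
acts on them by precomposition, and it moves the non-constant ones. Hence $F$ is
not in $\D_0$.
\end{pf}

\section*{References}
\begin{list}{}{\leftmargin2em\itemindent-2em\itemsep1pt}
\item P.~Aczel (1978). The type theoretic interpretation of constructive set
theory. In {\em Logic Colloquium '77}, North-Holland, 55--66.
\item E.~Bishop (1967). {\em Foundations of Constructive Analysis.} McGraw-Hill.
\item J.~Emmenegger and E.~Palmgren (2020). Exact completion and constructive
theories of sets. {\em J.\ Symb.\ Log.} 85. arXiv:1710.10685.
\item P.~Freyd (1972). Aspects of topoi. {\em Bull.\ Austral.\ Math.\ Soc.} 7,
1--76.
\item R.~Garner and T.~Streicher (2021). An essential local geometric morphism
which is not locally connected though its inverse image part defines an
exponential ideal. arXiv:2105.10143.
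\item T.~Jech (1973). {\em The Axiom of Choice.} North-Holland.
\item F.~W.~Lawvere (2005). An elementary theory of the category of sets (long
version) with commentary. {\em Repr.\ Theory Appl.\ Categ.} 11, 1--35.
\item I.~Moerdijk and E.~Palmgren (2000). Wellfounded trees in categories.
{\em Ann.\ Pure Appl.\ Logic} 104, 189--218.
\item E.~Palmgren (2012). Constructivist and structuralist foundations: Bishop's
and Lawvere's theories of sets. {\em Ann.\ Pure Appl.\ Logic} 163, 1384--1399.
arXiv:1201.6272.
\item E.~Rijke, M.~Shulman and B.~Spitters (2020). Modalities in homotopy type
theory. {\em Log.\ Methods Comput.\ Sci.} 16(1).
\item C.~Sattler and D.~W\"arn (2024). Natural numbers from integers. In
{\em Proc.\ LICS 2024}. arXiv:2405.18388.
\item M.~Shulman (2010). Stack semantics and the comparison of material and
structural set theories. arXiv:1004.3802.
\item M.~Shulman (2019). Comparing material and structural set theories.
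{\em Ann.\ Pure Appl.\ Logic} 170. arXiv:1808.05204.
\end{list}

\end{document}
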